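\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title[Transverse stability and instability of viscous shocks]{Transverse stability and instability of viscous shocks in isentropic gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar viscous shocks of the isentropic Navier--Stokes equations with constant viscosities in dimension $d\ge2$. In one dimension, every shock is known to be spectrally stable when the pressure is convex. We first show that there are no real unstable eigenvalues if the compression ratio $R$ is at most $2$, whatever the pressure law and the viscosities, and that the constant $2$ is optimal. For convex pressure it can be raised to $7/2$. For $\gamma$-law gases we bound all unstable eigenvalues independently of the amplitude.

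We then show that the one-dimensional stability theorem is false in every higher dimension. For every $R>2$ and every choice of viscosities, including those of Stokes' hypothesis, some strictly convex pressure has a shock of ratio $R$ with an oscillatory instability. For $R\ge6$ the underlying inviscid shock can be taken uniformly stable. No numerical computation is used.
\end{abstract}

\section{Introduction}

In Eulerian coordinates on $\mathbb R^d$, the isentropic compressible Navier--Stokes equations read
\begin{equation}\label{NS}
\begin{split}
\rho_t+\dv(\rho\mathbf u)&=0,\\
\rho(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)+\nabla p&=\mu\Delta\mathbf u+(\nu-\mu)\nabla\dv\mathbf u .
\end{split}
\end{equation}
Here $\rho$ is the density and $\mathbf u$ the velocity. The pressure $p=p(v)$ is a smooth function of the specific volume $v=1/\rho$, with $p'<0$. The shear viscosity $\mu$ and the longitudinal viscosity $\nu$ are constants with $0<\mu\le\nu$. This range contains all thermodynamically admissible values. Stokes' hypothesis gives $\mu/\nu=1$ for $d=2$ and $\mu/\nu=3/4$ for $d=3$. Plane solutions, written in Lagrangian coordinates, solve the $p$-system with real viscosity.

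For that system and $p=a_0v^{-\gamma}$, Matsumura and Nishihara \cite{MN} proved stability under a restriction on the amplitude. Barker, Humpherys, Rudd, and Zumbrun \cite{BHRZ} relaxed the restriction, excluded real unstable eigenvalues at all amplitudes, and bounded the remaining ones independently of the amplitude. Their computations indicated that every shock is stable. After the work \cite{HLZ} on the high Mach number limit, this was proved by Vasseur and Yao \cite{VY}. He and Huang \cite{HH} extended the result to all convex pressures.

In several dimensions, a uniform Evans condition implies nonlinear stability \cite{Z,Ng}. Weak shocks of \eqref{NS} are stable \cite{WW,LLLY}, and for large-amplitude shocks in an ideal gas there is numerical evidence \cite{HLyZ}. On the other hand, Zumbrun and Serre \cite{ZS} showed that viscosity can in principle destabilize a front that is neutrally stable without it; see also \cite{BSZ}. In one dimension, Barker, Freist\"uhler, and Zumbrun \cite{BFZ} found numerically an unstable profile of an inviscidly stable shock, for a heat-conducting gas with an artificial equation of state. We know of no earlier example of instability for \eqref{NS} with convex pressure and viscosities in the Stokes ratio.

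In this paper we ask how much of the one-dimensional theory survives transverse perturbations. The answer is governed by the compression ratio $R=\rho_+/\rho_-$. We exclude real eigenvalues by a maximum principle, and we obtain high-frequency bounds from weighted $L^2$ and $L^1$ estimates. We then compute the Evans function for a family of thick shock layers and locate unstable zeros.

\medskip
{\bf Conclusions.} The following hold for every $d\ge2$ and all $0<\mu\le\nu$.
\begin{enumerate}
\item There are no real unstable eigenvalues if $R\le2$ and $p$ is arbitrary, or if $R\le7/2$ and $p$ is convex (Theorem \ref{real}).
\item The constant $2$ is optimal. For each $R>2$ there is a pressure with a real unstable eigenvalue. Some bound on $R$ is also needed for convex $p$ (Theorem \ref{sharp}).
\item For $\gamma$-law gases, unstable eigenvalues are bounded independently of the amplitude, and their transverse wave numbers are $O(\sqrt R)$ (Theorem \ref{hf}).
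\item For each $R>2$ there is a strictly convex pressure with a nonreal unstable eigenvalue. If $R\ge6$, the inviscid shock can be taken uniformly stable in the sense of Majda (Theorem \ref{hopf}).
\end{enumerate}
Statements (1) and (3) carry the two large-amplitude theorems of \cite{BHRZ} to several dimensions. Statement (4) disproves the multidimensional version of the theorem of \cite{HH}. It also shows that one-dimensional viscous stability and uniform inviscid stability together do not imply viscous stability.

\medskip
{\bf Extensions and open questions.} We do not prove full spectral stability on the ranges in (1), since nonreal eigenvalues are not excluded there. By (4), the largest range of $R$ on which stability could hold for all convex pressures is $R\le2$. Remark \ref{two} shows that our mechanism of instability stops exactly at this value. Our unstable examples are not $\gamma$-law gases, and we do not decide whether all $\gamma$-law shocks are stable under Stokes' hypothesis.

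\section{Background}

After a change of frame and of units, we may take $\nu=1$ and consider a standing profile with unit mass flux and upstream volume $v_-=1$. Its specific volume and normal velocity are then the same function $U(x)$, $x=x_1$, and
\begin{equation}\label{profile}
U'=-\omega,\qquad \omega=1-U-p(U)+p(1).
\end{equation}
From now on we write
\[
\rho=1/U,\qquad \Omega=1-U,\qquad a=-p'(U),\qquad n=1/\mu\ge1 .
\]
We consider compressive Lax shocks. This means that $\omega$ vanishes at $U=v_+=1/R<1$, that $\omega>0$ on $(v_+,1)$, and that $a_-<1<a_+$. The local Mach number is $a^{-1/2}$. Note that
\begin{equation}\label{om}
\omega'=(1-a)\omega,\qquad \rho'=\rho^2\omega,\qquad 0<\omega\le\Omega .
\end{equation}
By Majda's criterion \cite{Ma}, the inviscid shock is uniformly stable exactly when
\begin{equation}\label{majda}
a_+>R-1 .
\end{equation}

We linearize \eqref{NS} and seek modes proportional to $e^{\lambda t+i\xi\cdot(x_2,\dots,x_d)}$, with $\Rea\lambda\ge0$. Put $k=|\xi|$ and $\ell=\lambda\rho$. A transverse velocity component $f$ orthogonal to $\xi$ solves $\ell f+f'=\mu(f''-k^2f)$, and vanishes by pairing with $\bar f$. Let $v$, $u$, and $i\xi\phi$ be the perturbations of volume, normal velocity, and transverse velocity. Then
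\begin{equation}\label{ep}
\begin{split}
\ell v+v'-\omega m&=u'-k^2\phi,\\
\ell u+u'-\omega m&=F'+\mu k^2\psi,\\
\ell\phi+\phi'&=F+\mu\psi',
\end{split}
\end{equation}
where
\[
m=\rho(u-v),\qquad \psi=\phi'-u,\qquad F=u'-k^2\phi+av .
\]
These three quantities represent the mass flux, the vorticity, and the effective viscous flux of Hoff \cite{Ho}. For $k=0$ the last equation of \eqref{ep} is omitted. If \eqref{ep} has a nonzero solution decaying at $\pm\infty$, with $\Rea\lambda\ge0$ and $(\lambda,k)\ne(0,0)$, we call $\lambda$ an \emph{unstable eigenvalue}. The shock is \emph{spectrally stable} if it has none.

Set $\sigma=-\mu\psi$, $\chi=\phi+\sigma$, $Y=F-v$, and $\Pi=2Um-Y$. Then \eqref{ep} is equivalent to the following system for $Z=(v,m,\Pi,\chi,\sigma)$:
\begin{subequations}\label{sys}
\begin{align}
v'&=Y-(a-1+\ell)v+\omega m,\label{s1}\\
m'&=\lambda\rho^2v+k^2\rho\phi,\label{s2}\\
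\Pi'&=k^2(\phi-\sigma)-\lambda m,\label{s3}\\
\chi'&=Y+v-\ell\phi,\label{s4}\\
\sigma'&=n\sigma+Y-Um-\ell\phi.\label{s5}
\end{align}
\end{subequations}
Introduce also
\[
N=\lambda m+k^2\chi,\qquad e=\ell v-\omega m,\qquad J=Y-e=\omega\,(v/\omega)'.
\]
Differentiating and using \eqref{om}, we find
\begin{gather}
Y'=N+2e,\qquad N'=k^2Y+(k^2+\ell^2)v,\label{YN}\\
J'+(a+1+\ell)J=N+(a+1)Y+k^2\rho\omega\phi .\label{J}
\end{gather}
With $\mathcal L=\ell+\partial_x-\mu(\partial_x^2-k^2)$, we have moreover
\begin{equation}\label{max}
\mathcal L\phi=(1-\mu)(Y+v)+\mu av,\qquad
\mathcal L\sigma=\mu\omega(m+\lambda\rho^2\phi).
\end{equation}

\begin{remark}\label{oned}
For $k=0$, the functions $V=Um$ and $H=J-V$ satisfy $\ell V+V'=(H+V')'$ and $\ell H+H'=aV'$. Hence
\[
\Rea\lambda\int\rho\Big(|V|^2+\frac{|H|^2}{a}\Big)+\int|V'|^2+\frac12\int\frac{a'}{a^2}|H|^2=0 .
\]
If $p$ is convex, then $a'\ge0$ and there are no unstable eigenvalues with $k=0$. This is the estimate of \cite{VY,HH} in our variables.
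\end{remark}

At an endstate, \eqref{s1} and \eqref{YN} form a closed system for $(v,Y,N)$. Its \emph{acoustic} modes $e^{\kappa x}$ satisfy
\begin{equation}\label{cubic}
(\ell+\kappa)^2=(a+\ell+\kappa)(\kappa^2-k^2).
\end{equation}
For $k>0$ the remaining, \emph{vortical}, modes $e^{tx}$ have $v=Y=N=0$ and $t^2-k^2=n(\ell+t)$. One of these two roots has $\Rea t\ge n$, and the other has negative real part.

\begin{lemma}\label{roots}
Let $\Rea\lambda\ge0$ and $(\lambda,k)\ne(0,0)$. At each endstate, \eqref{cubic} has one root $\kappa_\pm$ with positive real part and two with negative real part. If $a_-<1/4$, then $\Rea\kappa_->1/2$.
\end{lemma}

\begin{proof}
Put $z=\ell+\kappa$. If $\kappa$ is imaginary, then $z^2+(|\kappa|^2+k^2)(z+a)=0$ with $\Rea z\ge0$, which forces $\kappa=k=\lambda=0$. So the count is constant, and for large real $\lambda$ the roots are asymptotic to $\pm\sqrt\ell$ and $-\ell$. For the last claim, write \eqref{cubic} as $\kappa^2-k^2=z-a+a^2/(z+a)$. On the line $\Rea\kappa=1/2$, the left side has real part at most $1/4$, and the right side has real part at least $1/2-a$. So no root crosses this line when $a<1/4$.
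\end{proof}

The coefficients of \eqref{sys} converge exponentially at $\pm\infty$. By the gap lemma \cite{GZ}, in the conjugation form given in \cite{Z}, the solutions on each half-line are therefore those of the limiting system, multiplied by an invertible matrix that tends exponentially to the identity.

\section{No real unstable eigenvalues}

Theorem 4.1 of \cite{BHRZ} excludes real unstable eigenvalues when $k=0$ and $p$ is a $\gamma$-law. Here we treat all $k$ and general pressures. Consider the condition
\begin{equation}\label{C}
\int_{-\infty}^x\Big(\frac{2U(x)}{U(y)}-1\Big)\Omega(y)\,dy>0\qquad\text{for all }x\in\mathbb R .
\end{equation}

\begin{theorem}\label{real}
A profile satisfying \eqref{C} has no real unstable eigenvalues. Condition \eqref{C} holds for every pressure if $R\le2$, and for every convex pressure if $R\le7/2$.
\end{theorem}

For $\gamma=1.4$, the ratio $R=7/2$ corresponds to an upstream Mach number of about $2.2$.

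We first check the two sufficient conditions. If $R\le2$, the integrand in \eqref{C} is positive. Suppose that $p$ is convex and $R\le 7/2$. Then $\Omega/\omega$ is nondecreasing in $y$, and the factor $2U(x)/U(y)-1$ increases with $y$. Since $dy=d\Omega/\omega$, the integral is either obviously positive or at least a positive multiple of
\[
\int_U^1\Big(\frac{2U}{r}-1\Big)dr=2U\log\frac1U-(1-U),\qquad U=U(x).
\]
This concave function vanishes at $U=1$ and is positive at $U=2/7$, because $\log(7/2)>5/4$. So \eqref{C} holds.

Now fix $\lambda\ge0$ and $k>0$, and assume \eqref{C}. Let $E$ be the two-dimensional space of real solutions of \eqref{sys} that decay at $-\infty$. At that endstate the growth rates satisfy $0<\kappa<t$, since $\kappa^2-k^2<\lambda+\kappa$. Thus $E$ has a basis
\[
Z_a=e^{\kappa x}(r_a+o(1)),\qquad Z_v=e^{tx}(r_v+o(1))\qquad(x\to-\infty).
\]

Normalize $r_a$ by $v=1$. Then $\sigma=0$ by \eqref{max}. By \eqref{s1} and \eqref{s4}, $(\kappa+\lambda)\phi=\kappa+\lambda+a$, so $\phi>0$. It follows from \eqref{s2} and \eqref{YN} that $m$, $N$, and $Y$ are positive. For $r_v$ we have $v=Y=0$ and $n\sigma=(k^2/t-t)\phi$. Since $t>k$, we may normalize it so that $\phi<0<\sigma$.

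Call $Z\in E\setminus\{0\}$ \emph{positive up to $L$} if $v,Y\ge0$ on $(-\infty,L]$ and $\phi(L),\sigma(L)\ge0$.

\begin{lemma}\label{strict}
Let $Z=\alpha Z_a+cZ_v$ be positive up to $L$. Then $\alpha>0$. On $(-\infty,L]$ we have $\phi,\sigma,m\ge0$ and $v,Y,\chi,N'>0$.
\end{lemma}

\begin{proof}
The maximum principle and the first equation of \eqref{max} give $\phi\ge0$. Then $m\ge0$ by \eqref{s2}, and $\sigma\ge0$ by the second equation of \eqref{max}. If $\alpha<0$, then $v<0$ near $-\infty$. If $\alpha=0$, then $\phi\sigma<0$ there. Hence $\alpha>0$, and \eqref{s1} gives $v>0$. From \eqref{s4} and \eqref{YN} we get $\chi>0$ and $N'>0$.

We claim that $N/\Omega$ is nondecreasing. By \eqref{J} we have $J\ge0$, so $\zeta=v/\omega$ is nondecreasing. Integrating from $-\infty$ to $x$ and using $\omega\le\Omega$, we obtain
\[
\int\rho^2v\le\rho^2\Omega\zeta,\qquad
\int v=\Omega\zeta-\int\frac\Omega\omega J\le\Omega\zeta-\int J .
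\]
Also $\int(Y-J)=\int e\le Y/2$ by \eqref{YN}. Therefore
\[
N=k^2\int(Y+v)+\lambda^2\int\rho^2v\le\frac{k^2}2Y+(k^2+\ell^2)\Omega\zeta\le\frac\Omega\omega N',
\]
which proves the claim.

Finally, put $\theta=U(x)/U(y)\le1$. Integrating \eqref{s2} and \eqref{s3} gives
\begin{equation}\label{key}
Y(x)=\int_{-\infty}^x\Big[(2\theta-1)N+2\theta\ell v+2(1-\theta)(k^2\sigma+\lambda m)\Big]dy .
\end{equation}
The last two terms are nonnegative. If $2\theta-1$ does not change sign, the first is positive. Otherwise it changes sign once, from negative to positive, at some point $y_0$. By the claim, the first term is then at least $(N/\Omega)(y_0)\,(2\theta-1)\Omega$. Hence $Y>0$ by \eqref{C}.
\end{proof}

\begin{lemma}\label{good}
For every $L\in\mathbb R$, the map $Z\mapsto(\phi(L),\sigma(L))$ is a bijection from $E$ to $\mathbb R^2$. Moreover, every $Z\ne0$ with $\phi(L),\sigma(L)\ge0$ is positive up to $L$.
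\end{lemma}

\begin{proof}
Call $L$ good if both assertions hold. Suppose first that $L$ is very negative. Bijectivity then follows from the form of $r_a$ and $r_v$. The inequalities $\phi(L),\sigma(L)\ge0$ force $\alpha>0$ and $|c|e^{tL}\le C\alpha e^{\kappa L}$. Since $v=Y=0$ for $r_v$, it follows that $v,Y>0$ on $(-\infty,L]$. So $L$ is good.

For good $L$, let $Z_1^L$ and $Z_2^L$ be the preimages of $(1,0)$ and $(0,1)$. By Lemma \ref{strict}, both have $\alpha>0$, and $v,Y>0$ on $(-\infty,L]$. These properties persist under small changes of $L$, because $Z_a$ dominates at $-\infty$. So the set of good $L$ is open.

Now let good points $L_j$ tend to $L$. Normalize $Z_1^{L_j}$ and $Z_2^{L_j}$ to unit length in $E$, and pass to limits $Z_1$ and $Z_2$. These are positive up to $L$. At $L$, the first has $\sigma=0$ and the second has $\phi=0$, while both have $\phi+\sigma>0$ by Lemma \ref{strict}. Hence $L$ is good, and the set of good points is closed.
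\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $k>0$, and let $Z$ be positive up to a large $L$. We claim that $N(L-2)\le C\chi(L)$, with $C$ independent of $L$. If $\lambda=0$, this is clear, since $N=k^2\chi$ is increasing. If $\lambda>0$, we may assume that $\omega\le\lambda/4$ on $[L-2,L]$. There $Y'\ge N-2\omega m\ge N/2$, so $Y\ge N(L-2)/2$ on $[L-1,L]$. The claim now follows from $\chi'+\ell\chi\ge Y$.

Since $0\le k^2\phi,\,k^2\sigma\le N$, we may apply the claim to $Z_1^L$ and $Z_2^L$. By linearity, every $Z\in E$ satisfies
\[
|\phi(x)|+|\sigma(x)|\le C\big(|\phi(L)|+|\sigma(L)|\big),\qquad x\le L-2 .
\]
If $Z$ decays at $+\infty$, then $\phi=\sigma=0$, and so $Z=0$.

For $k=0$ and $\lambda>0$, only the acoustic solution decays at $-\infty$. It has $v>0$ near $-\infty$. As long as $v>0$, the functions $m=\lambda\int\rho^2v$ and $Y=2Um+\lambda\int m$ are positive, so $v$ cannot reach zero by \eqref{s1}. Thus $m$ is positive and increasing, and does not decay.
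\end{proof}

\section{High-frequency bounds}

In this section $p=p(1)v^{-\gamma}$, and eigenvalues may be complex. For a fixed shock, bounds on $\lambda$ and $k$ are part of the general theory \cite{Z}. The point here, as in \cite[Section 5]{BHRZ}, is the dependence on the amplitude.

\begin{theorem}\label{hf}
Let $1\le\gamma\le\gamma_0$ and $\mu_0\le\mu\le1$, where $\mu_0>0$. There is a constant $C=C(\gamma_0,\mu_0)$ such that, at any amplitude, every unstable eigenvalue satisfies
\[
|\lambda|\le C,\qquad k^2\le C(1+R|\lambda|).
\]
\end{theorem}

\begin{proof}
We have $a=\gamma p\rho$ and $p\le p(v_+)=(1-v_+)/(1-v_+^\gamma)\le1$. Put $\beta=1/2$ if $a_-<1/4$, and $\beta=0$ otherwise. In the second case $R\le4\gamma$. By Lemma \ref{roots}, an eigenfunction multiplied by $e^{-\beta x}$ still decays exponentially. In both cases
\begin{equation}\label{coer}
\tfrac12\omega+\beta U+\gamma p\ge\tfrac14,
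\end{equation}
since $\omega+U+p>1$ and $\gamma p\ge a_-$.

\emph{Step 1: the bound on $\lambda$.} Let $|\lambda|$ be large, and write $\|f\|=\|e^{-\beta x}f\|_{L^2}$. We remove the local displacement of the profile by setting
\[
u=u_1+\frac{\omega u_1}\lambda,\qquad v=U\vartheta+\frac{\omega u_1}\lambda,\qquad F=F_1+\frac{\omega u_1}\lambda .
\]
With $f_1=u_1'-k^2\phi$, system \eqref{ep} becomes
\begin{gather}
\lambda\vartheta+U\vartheta'=f_1,\qquad F_1=f_1+\gamma p\vartheta+\omega u_1'/\lambda,\label{h1}\\
\ell u_1+u_1'+\omega\vartheta=F_1'+\mu k^2\psi,\qquad
\ell\phi+\phi'-\omega u_1/\lambda=F_1+\mu\psi'.\label{h2}
\end{gather}
Let $\mathbf w=(u_1,k\phi)$ and $\mathcal E^2=\|\mathbf w'\|^2+k^2\|\mathbf w\|^2+|\lambda|\,\|\sqrt\rho\,\mathbf w\|^2$. Pairing \eqref{h2} with $e^{-2\beta x}(\bar u_1,k^2\bar\phi)$ gives
\[
\lambda\|\sqrt\rho\,\mathbf w\|^2+\|f_1\|^2+\mu k^2\|\phi'-u_1\|^2
=O\big(\mathcal E\|\vartheta\|+|\lambda|^{-1/2}\mathcal E^2\big).
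\]
Integration by parts gives
\[
\|f_1\|^2+k^2\|\phi'-u_1\|^2=\|\mathbf w'\|^2+k^2\|\mathbf w\|^2+O(|\lambda|^{-1/2}\mathcal E^2).
\]
Since $\Rea\lambda\ge0$, we conclude that $\mathcal E+\|F_1\|+k\|\psi\|\le C\|\vartheta\|$.

Next let $g_\pm=U(F_1\pm\mu k\psi)$. By \eqref{h2}, $\|g_\pm'\pm kg_\pm\|\le C|\lambda|^{1/2}\|\vartheta\|$. By Plancherel's theorem the same bound holds for $g_\pm'$, and hence for $UF_1'$. Now \eqref{h1} gives
\[
(\lambda+U\partial_x+\gamma p)\Big(\vartheta-\frac{F_1}\lambda\Big)=-\frac{\omega u_1'+UF_1'+\gamma pF_1}\lambda .
\]
The operator on the left is coercive by \eqref{coer}. Hence $\|\vartheta\|\le C|\lambda|^{-1/2}\|\vartheta\|$, and the solution vanishes.

\emph{Step 2: the bound on $k$.} Let $k\ge1$, and write $\|f\|_r=\|e^{-\beta x}f\|_{L^r}$. Put
\[
\mathbf w=(u,k\phi),\qquad S=\|av\|_1,\qquad T=\|F\|_1+k\|\psi\|_1 .
\]
From $(\partial_x\mp k)(u\pm k\phi)=F-av\pm k\psi$ we get
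\[
k\|\mathbf w\|_1+\|\mathbf w'\|_1\le C(S+T),\qquad \|u\|_\infty\le\tfrac12(S+T).
\]
For the second bound we used that the two Green functions, each of weighted size at most $1$, are supported on opposite sides of the diagonal. More precisely, $2|u(x)|$ is bounded by the sum of one integral over $y<x$ and one over $y>x$.

Since $m'+\ell m=\lambda\rho^2u+k^2\rho\phi$ and $\int_y^\infty\omega\le U(y)$, we have $\|\omega m\|_1\le R|\lambda|\|u\|_1+k^2\|\phi\|_1$. Therefore the equations
\[
(\partial_x\pm k)(F\pm\mu k\psi)=\ell u+u'-\omega m\pm k(\ell\phi+\phi')
\]
yield
\begin{equation}\label{T}
T\le C\Big(\frac{R|\lambda|}{k^2}+\frac1k\Big)(S+T).
\end{equation}

It remains to bound $S$. We have $v'+(\ell+a+\omega\rho)v=F+\omega\rho u$. Multiply the resulting differential inequality for $e^{-\beta x}|v|$ by a function $y$ with values in $[0,1]$, and integrate. This gives
\begin{equation}\label{S}
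S\le T+\|y\omega\rho u\|_1,\quad\text{provided that}\quad -y'+(\beta+a+\omega\rho)y\ge a .
\end{equation}
If $\beta=0$, we take $y=1$, and the last norm is at most $C(S+T)/k$.

If $\beta=1/2$, put $r=v_+\rho$ and $y=r\log(1/r)/(1-r)$. Then $2r/(1+r)\le y\le1$. Also $\omega=p(v_+)(1-r^\gamma)-U(1-r)$, so that $\omega r/(1-r)\ge\gamma p-v_+$. Hence
\[
-y'+\omega\rho y=\frac{\omega\rho r}{1-r}(1-y)\ge(a-r)(1-y).
\]
Since $r(1-y)\le y/2$, the proviso in \eqref{S} holds. Moreover $\int y\omega\rho\,dx\le\int_0^1y\,dr/r=\pi^2/6$.

In both cases, for large $k$ we obtain $S\le T+\frac{\pi^2}{12}(S+T)$. As $\pi^2<12$, this and \eqref{T} force $S=T=0$ when $k^2\ge C(1+R|\lambda|)$.
\end{proof}

Combining the theorem with Remark \ref{oned} gives the following.

\begin{corollary}
There is $c=c(\gamma_0,\mu_0)>0$ such that every $\gamma$-law shock is spectrally stable in the channel $\mathbb R\times(\mathbb R/h\mathbb Z)^{d-1}$ whenever $h\le cR^{-1/2}$.
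\end{corollary}

\section{Evans function computation}

We now compute an Evans function for layers that are nearly sonic over a long distance. Fix $R>1$, $b>0$, and a smooth positive function $q$ on $[v_+,1]$. For small $\eta>0$, define $\omega$, and thereby $p$ through \eqref{profile}, by
\begin{equation}\label{family}
\frac1\omega=\frac{q(U)}\eta+\frac2{1-U}+\frac1{b(U-v_+)} .
\end{equation}
By Lemma \ref{prof}, this gives a Lax shock with $p'<0$, $a_-=1/2$, and $a_+=1+b$. Its width is of order $1/\eta$. If $1/q$ is affine, then $p''>0$.

We consider frequencies
\begin{equation}\label{scale}
\lambda=\eta^2s,\qquad k^2=\eta^3K^2,
\end{equation}
where $s$ lies in a compact subset of $\{\Rea s>0\}$ and $K>0$ is bounded. The limiting problem is the following initial value problem on $0\le\Omega\le1-v_+$, in which a dot denotes $d/d\Omega$:
\begin{equation}\label{lim}
\begin{gathered}
\dot\zeta=q^2Y,\qquad \dot m=s\rho^2\zeta+K^2q\rho\chi,\qquad \dot\Pi=K^2q\chi,\qquad \dot\chi=\zeta,\\
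Y=2Um-\Pi,\qquad (\zeta,m,\Pi,\chi)(0)=(1,0,0,0).
\end{gathered}
\end{equation}
We write $m_+$, $\chi_+$, and $Y_+$ for the values of its solution at $\Omega=1-v_+$.

\begin{proposition}\label{evans}
For small $\eta$ there is a function $D_\eta(s)$, analytic in $s$ and real for real $s$, whose zeros give unstable eigenvalues $\lambda=\eta^2s$. As $\eta\to0$, the following limits hold locally uniformly in $s$.
\begin{enumerate}
\item[(a)] If $K$ is fixed, then $D_\eta/k^2\to\chi_+$.
\item[(b)] If $k=\eta^2k_0$ with $k_0>0$ fixed, then
\[
\frac{D_\eta}{\eta^4}\to sm_++k_0^2\chi_++\frac{Rs+\sqrt{a_+}\sqrt{R^2s^2+bk_0^2}}{b}\,Y_+ ,
\]
where \eqref{lim} is taken with $K=0$ and the square root is the principal one.
\end{enumerate}
\end{proposition}

\begin{proof}
Place the origin where $\Omega=\eta$, and let $X=\eta x$. Set
\[
v=\eta\tilde v,\qquad \sigma=\eta\tilde\sigma,\qquad (m,\Pi,Y)=\eta^2(\tilde m,\tilde\Pi,\tilde Y),
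\]
so that $\phi=\chi-\eta\tilde\sigma$. By \eqref{om}, any solution of the following integral equations solves \eqref{sys}:
\begin{align*}
\tilde v&=\frac{\omega(X)}\eta+\int_0^X\frac{\omega(X)}{\omega(X')}\big(\tilde Y+\omega\tilde m-\eta s\rho\tilde v\big)\,dX',\\
\tilde m&=\int_{-\infty}^X\big(s\rho^2\tilde v+K^2\rho\phi\big)\,dX',\\
\tilde\Pi&=\int_{-\infty}^X\big(K^2(\phi-\eta\tilde\sigma)-\eta s\tilde m\big)\,dX',\\
\chi&=\int_{-\infty}^X\big(\tilde v+\eta\tilde Y-\eta s\rho\phi\big)\,dX',\\
\tilde\sigma&=-\int_X^\infty e^{n(X-X')/\eta}\big(\tilde Y-U\tilde m-s\rho\phi\big)\,dX'.
\end{align*}
We work in the space of continuous functions bounded by a multiple of $e^{X/(4\eta)}$ for $X\le0$ and of $e^{BX}$ for $X\ge0$. Suppose $B\eta\le1/4$. By Lemma \ref{prof}(ii), the first four integral operators have norm at most $C(\eta+1/B)$, and the last has norm at most $C\eta$. The term $\omega/\eta$ is bounded in this space. Fix $B$ large. For small $\eta$, the Neumann series then gives a nonzero solution $Z$. It is analytic in $s$, real for real $s$, and uniformly bounded in the scaled variables.

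As $\eta\to0$, we may pass to the limit in each term of the series, by Lemma \ref{prof}(iii) and dominated convergence. The contributions from $X\le0$ and from $\tilde\sigma$ tend to zero. On $(0,X_+)$ we have $dX=q\,d\Omega$ in the limit, and $(q\tilde v,\tilde m,\tilde\Pi,\chi)$ tends to the solution of \eqref{lim}. For $X>X_+$, the function $\tilde v$ tends to $0$, while $\tilde m,\chi,\tilde Y$ tend to $m_+,\chi_+,Y_+$.

Let $\kappa=\kappa_+$. From \eqref{cubic} we get $|\kappa|^2\le k^2+|R\lambda+\kappa|^2/a_+$. Since $a_+>1$, it follows that $|\kappa|\le C(k+|\lambda|)$. Define
\[
A=N+\kappa Y+(\kappa^2-k^2)v .
\]
By \eqref{s1} and \eqref{YN},
\[
A'-\kappa A=\big[(\ell+\kappa)^2-(a+\ell+\kappa)(\kappa^2-k^2)\big]v+(\kappa^2-k^2-2\kappa)\omega m .
\]
Both coefficients on the right vanish at $+\infty$. Thus $A$ is a left eigenvector of the limiting system for the simple eigenvalue $\kappa$. We set
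\[
D_\eta=\lim_{x\to+\infty}e^{-\kappa x}A(x).
\]
Since $Z=O(e^{x/4})$, it contains no growing vortical mode at $+\infty$. If $D_\eta=0$, it contains no growing acoustic mode either, and so it is an eigenfunction.

Finally, let $x_*=(X_++1)/\eta$. Then $\kappa x_*\to0$. By Lemma \ref{prof}(iii),
\[
D_\eta=e^{-\kappa x_*}A(x_*)+O(e^{-c/\eta}),
\]
and at $x_*$ we have
\[
A=\eta^4s\tilde m+k^2\chi+\eta^2\kappa\tilde Y+\eta(\kappa^2-k^2)\tilde v .
\]
In case (a), the term $k^2\chi$ dominates. In case (b), $\kappa/\eta^2$ tends to the root with positive real part of $(Rs+\kappa_0)^2=a_+(\kappa_0^2-k_0^2)$, which is the stated coefficient of $Y_+$. The convergence is locally uniform by Vitali's theorem.
\end{proof}

\section{Unstable shocks}

Throughout this section $\mu\in(0,1]$ is arbitrary, and $\zeta,m,\Pi,\chi,Y$ denote the solution of \eqref{lim}. We begin with real eigenvalues. As in the stability index of \cite{GZ}, we compare signs of the Evans function at the two ends of the positive axis.

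\begin{theorem}\label{sharp}
\textup{(a)} For every $R>2$ and every $a_+>1$, there is a pressure with $p'<0$ that has a Lax shock with these values of $R$ and $a_+$ and a real eigenvalue $\lambda>0$.

\textup{(b)} There is an $R$ such that, for every $a_+>1$, this pressure can be chosen strictly convex.

In both cases the inviscid shock can therefore be taken uniformly stable.
\end{theorem}

\begin{proof}
From \eqref{lim},
\begin{equation}\label{Ylim}
Y(\Omega)=\int_0^\Omega\Big[2sU(\Omega)\rho^2\zeta+K^2q\,\big(2U(\Omega)\rho-1\big)\chi\Big]d\Omega' .
\end{equation}
Suppose that $2sv_+>K^2\max q$. As long as $\zeta$ increases we have $0\le\chi\le\zeta$, so the integrand is positive. Hence $\zeta$ increases throughout, and $\chi_+>0$. By Proposition \ref{evans}(a) and the intermediate value theorem, it is enough to find $q$ and $K$ such that $\chi_+<0$ at $s=0$. So let $s=0$.

(a) Choose $U_0\in(v_+,1/2)$. Choose a smooth $q_0>0$, concentrated enough on $2U_0<U<1$ that
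\[
y_0=\int_{U_0}^1(1-U)\Big(\frac{2U_0}U-1\Big)q_0\,dU<0 .
\]
Let $\varphi\ge0$ be smooth and compactly supported, with $\int\varphi^2=M$. Take
\[
K^2=\delta,\qquad q=q_0+\delta^{-2}\varphi\big((U-U_0)/\delta^3\big).
\]
As $\delta\to0$, we have $q\to q_0$ in $L^1$, while $K^2q^2$ tends to a point mass $M$ at $U_0$. By Gronwall's inequality, $\zeta$, $\chi$, $m/K^2$, and $\Pi/K^2$ stay bounded. Thus $\zeta\to1$ and $\chi\to\Omega$ for $U>U_0$. By \eqref{Ylim}, $Y/K^2\to y_0$ on the support of the bump. Hence $\zeta\to1+My_0$ for $U<U_0$, and
\[
\chi_+\to1-v_++My_0(U_0-v_+).
\]
This is negative for large $M$. We fix $M$, then $\delta$, and finally $\eta$.

(b) Take $q=1/U$ and $K=2$. In the variable $X=\log\rho$, system \eqref{lim} gives
\[
\chi_{XX}+\chi_X=Y,\qquad (Um)_X+Um=4\chi,\qquad \Pi_X=4\chi .
\]
Therefore $\partial_X^2(\partial_X+1)^2\chi=4(\partial_X-1)\chi$. The polynomial $z^2(z+1)^2-4(z-1)$ has no real root. So the nonzero solution $\chi$ oscillates, and it is negative at some $X>0$. Take $R=e^X$.
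\end{proof}

We turn to our main counterexample. It should be compared with \eqref{majda} and Remark \ref{oned}.

\begin{theorem}\label{hopf}
Let $R>2$. There is $a_*\ge R-1$, with $a_*>R-1$ if $R\ge6$, for which the following holds. For every $a_+\in(1,a_*)$ there is a strictly convex pressure that has a Lax shock with these values of $R$ and $a_+$, and a nonreal eigenvalue with $\Rea\lambda>0$.
\end{theorem}

\begin{proof}
We use \eqref{family} with $q=1$, together with Proposition \ref{evans}(b). Write $a=a_+$.

\emph{Step 1: the dispersion relation.} For $K=0$ we have $\Pi=0$ and $Y=2V$, where $V=Um$. By \eqref{lim},
\begin{equation}\label{V}
\ddot V=2s\rho q^2V,\qquad V(0)=0,\qquad \dot V(0)=s,
\end{equation}
and $s\chi=UV+2\int_0^\Omega V$. For small $s\ne0$ the end value $V_+$ is nonzero. Put
\[
P(s)=1+\frac{2R}{V_+}\int_0^{1-v_+}V\,d\Omega,\qquad
z=\frac{\sqrt{R^2s^2+bk_0^2}}{Rs}.
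\]
The limit in Proposition \ref{evans}(b) equals $RsV_+/b$ times the left side of
\begin{equation}\label{disp}
a+1+2\sqrt a\,z+(z^2-1)P(s)=0 .
\end{equation}
The limit is positive for real $s>0$, so it is not identically zero. By Hurwitz's theorem, it suffices to solve \eqref{disp} with $k_0>0$ and $0<\arg s<\pi/2$.

\emph{Step 2: a criterion.} Regard \eqref{disp} as a quadratic in $z$. For $P\ne0$, it has an imaginary root exactly when $P$ lies on the ellipse
\begin{equation}\label{ell}
(\Ima P)^2=\frac{4a}{(a+1)^2}\,\Rea P\,(a+1-\Rea P).
\end{equation}
For real $P>a+1$ it has one negative root and one root in $(0,1)$. Hence, throughout the exterior of the ellipse, it has exactly one root $z(P)$ with positive real part. This root is real only for real $P$, and it increases with $P$ on $(a+1,\infty)$. Let $\mathcal O$ be the part of the exterior with $\Ima P<0$. On $\mathcal O$ we thus have $\Ima z<0$, and $\arg(z^2-1)\in(-\pi,0)$.

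We claim that \eqref{disp} has the required solution if $P(ir)\in\mathcal O$ for some small $r>0$. Let $s=re^{i\theta}$, and decrease $\theta$ from $\pi/2$. Since $P(r)$ is real, $P(s)$ reaches $\partial\mathcal O$ at a first angle $\theta_0\in[0,\pi/2)$. As $P(s)$ is close to $P(0)=R$, it has positive real part. So at $\theta_0$ it lies on the ellipse or in $(a+1,\infty)$.

In the first case the non-imaginary root has negative real part, because the roots sum to $-2\sqrt a/P$. So $z$ tends to the imaginary root. In the second case $z$ tends to a point of $(0,1)$. Either way, $\arg(z^2-1)\to-\pi$ as $\theta\downarrow\theta_0$.

The function $\arg(z^2-1)+2\theta$ is therefore positive at $\pi/2$ and negative near $\theta_0$. At a zero of this function,
\[
k_0^2=R^2s^2(z^2-1)/b>0 .
\]
Also $\Rea(sz)>0$, so $Rsz$ is the principal square root. This proves the claim.

\emph{Step 3: verification.} Let $\mathcal G$ be the Dirichlet inverse of $-d^2/dU^2$ on $(v_+,1)$. Put
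\[
y_0=\frac{1-U}{1-v_+},\qquad h=\mathcal G1=\tfrac12(U-v_+)(1-U).
\]
The function $y=V/V_+$ solves $y=y_0-2s\,\mathcal G(\rho y)$. Iterating, we find
\[
P(s)=R-4RI_1s+8RI_2s^2+O(s^3),
\]
with real coefficients, where
\[
I_1=\int\rho y_0h\,dU>0,\qquad I_2=\int\rho y_0\,\mathcal G(\rho h)\,dU .
\]
In particular $\Ima P(ir)<0$ for small $r$. If $a<R-1$, then $P(0)=R$ lies outside the ellipse, so $P(ir)\in\mathcal O$.

Now let $a=R-1$. Inserting the expansion in \eqref{ell}, we see that $P(ir)\in\mathcal O$ for small $r$, provided that
\begin{equation}\label{curv}
R^2I_1^2>2(R-1)I_2 .
\end{equation}
If so, then $P(ir)\in\mathcal O$ also for the same $r$ and slightly larger $a$. It remains to prove \eqref{curv} for $R\ge6$.

We have $\max\rho h=\frac12(1-\sqrt{v_+})^2$. Since $\mathcal G$ preserves positivity, $I_2\le\frac12(1-\sqrt{v_+})^2I_1$. Thus \eqref{curv} follows from
\[
\frac{I_1}{1-v_+}>v_+(1-\sqrt{v_+})^2 .
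\]
The right side is at most $1/16$. The left side equals
\[
\frac{(1-v_+)^2}2\int_0^1\frac{\tau(1-\tau)^2}{v_++(1-v_+)\tau}\,d\tau ,
\]
which decreases in $v_+$. At $v_+=1/6$ its value is $\frac{101}{360}-\frac3{25}\log6$. This exceeds $1/16$, because $\log6<9/5$.
\end{proof}

\begin{remark}\label{two}
The dispersion relation \eqref{disp} has no unstable root when $R\le2$, for any layer shape $q$. Indeed, for $\Rea s>0$, equation \eqref{V} makes $|V|$ a convex function of $\Omega$ that vanishes at $0$. Hence $V_+\ne0$ and $|P-1|\le R-1\le1$. On the other hand, a root has $\Rea z>0$, and \eqref{disp} then gives $|P-1|=|z+\sqrt a|^2/|1-z^2|>1$.
\end{remark}

\appendix
\section{Profile bounds}

\begin{lemma}\label{prof}
Let $\omega$ be given by \eqref{family}, with $\eta$ small. Normalize the profile by $\Omega(0)=\eta$, and put $X=\eta x$ and $X_+=\int_{v_+}^1q\,dU$.
\begin{enumerate}
\item[(i)] The pressure is smooth on $[v_+,1]$, with $p'<0$, $a_-=1/2$, and $a_+=1+b$. If $1/q$ is affine, then $p''>0$.
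\item[(ii)] We have $\omega\le C\eta$ everywhere, and $\omega(x)\le C\omega(y)$ for $0\le y\le x$. For $x\le0$, the ratio $\omega/(\eta e^{x/2})$ lies between two positive constants.
\item[(iii)] As $\eta\to0$ with $X\in(0,X_+)$ fixed, $U$ tends to the solution of $X=\int_U^1q$, and $\omega/\eta\to1/q(U)$. For $X>X_+$, we have $U\to v_+$, $\omega/\eta\to0$, and $\omega(X)/\omega(X')\to0$ whenever $0<X'<X$. For $X\ge X_++1$,
\[
\omega+|U-v_+|+|a-a_+|\le Ce^{-cX/\eta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near either endpoint, $\omega=L/(1+LS)$, where $L$ is the affine function vanishing there and $S>0$ is smooth. This gives smoothness and the values of $a_\pm$, since $a=1+d\omega/dU$. Differentiating \eqref{family} and using $\omega\le\min(C\eta,\Omega/2)$, we get $d\omega/dU\ge-1/2-C\eta$. Hence $a>0$.

If $1/q$ is affine, then $1/\omega=\sum_{i=1}^31/L_i$ with each $L_i$ affine. The Cauchy--Schwarz inequality gives
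\[
\frac{d^2\omega}{dU^2}=2\omega^3\Big[\Big(\sum\frac{L_i'}{L_i^2}\Big)^2-\sum\frac1{L_i}\sum\frac{(L_i')^2}{L_i^3}\Big]<0
\]
in the interior. At the endpoints the second derivative is $-2(L')^2S<0$. Thus $p''>0$. In all cases $p$ extends to a smooth, positive, decreasing function on $(0,\infty)$, which is strictly convex if $p$ is. This proves (i).

For $0\le y\le x$, each term of \eqref{family} at $y$ is at most $C/\omega(x)$. The remaining statements in (ii) and (iii) follow from the exact formula
\[
X=\int_U^{1-\eta}q\,dU+2\eta\log\frac{1-U}\eta+\frac\eta b\log\frac{1-v_+-\eta}{U-v_+},
\]
together with the bound $|a-a_+|\le C(U-v_+)/\eta$ near $v_+$.
\end{proof}

\end{document}
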